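\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}

\title[Sums of squares of regulous functions]{Sums of squares of regulous functions\\ by the secant method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banecki and Kowalczyk proved that the second Pythagoras number of the ring of $0$-regulous functions on a $0$-regulous affine variety $X$ is at most $2^{\dim X}$. We deduce this directly from Pfister's theorem for fields, by induction on the dimension and two explicit formulas. Mah\'e's theorem, the real spectrum and the \L ojasiewicz inequality are not needed.
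\end{abstract}

\maketitle

\section*{Introduction}

Suppose that a function is a sum of $N$ squares of rational functions. Can the summands be made continuous without increasing $N$? By Artin \cite{Artin} and Pfister \cite{Pfister}, a nonnegative polynomial on $\R^n$ is a sum of $2^n$ squares of rational functions, but these theorems do not control the summands where the denominators vanish. The number of squares needed in a commutative ring $A$ is measured by the following invariant.

\begin{df}
The second Pythagoras number $p_2(A)$ is the infimum of the positive integers $N$ for which every sum of squares in $A$ is a sum of $N$ squares in $A$.
\end{df}

Banecki and Kowalczyk \cite[Theorem 2.6]{BK} showed that Pfister's bound persists for continuous rational functions:
\begin{equation}\label{bound}
p_2(\RR^0(X))\leq 2^{\dim X}
\end{equation}
for every $0$-regulous affine variety $X$. In their proof the number of squares comes from Mah\'e's theorem on totally positive elements in rings of regular functions \cite[Theorem 7.3]{Mahe}. To apply it to a function $f$, they use the Artin--Lang property for regulous functions and identify $\RR^0(X)[1/f]$ with the ring of regulous functions on $\{f\neq 0\}$. The summands are then continued across the zeros of $f$ by an extension lemma, which takes two applications of the \L ojasiewicz inequality. We know of no other proof. The recent work of Bychawski, G\l owacki and Kowalczyk \cite{BGK} on higher powers takes both \eqref{bound} and the extension lemma as inputs.

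In this paper we prove \eqref{bound} from Pfister's theorem for fields and basic dimension theory. Pfister's theorem gives a point of the sphere $\|v\|^2=f$ whose coordinates have denominators. Induction on the dimension gives a point without denominators, which lies on the sphere only over a hypersurface. The line through these two points meets the sphere again, and this new point is continuous away from the zeros of $f$, because $y^3/(x^2+y^2)$ is continuous. A rescaling then takes care of the zeros of $f$.

Several ideas here are borrowed. Removing denominators by a secant line is the classical method of Aubry, Davenport and Cassels (see \cite{Cassels} and \cite[Appendix to Chapter IV]{Serre}), and Cassels' theorem was applied to regular functions on surfaces in \cite{Kowalczyk}. Passing from Pfister's theorem to rings by induction on the dimension is in the spirit of Mah\'e's work. The quotient in Lemma \ref{division} is a standard tool from \cite{FHMM}. The observation that a bound by $\sqrt f$ forces continuity at the zeros of $f$ goes back to Kreisel (see \cite{FMQ}) and is also used in \cite{BK}. What we add is the combination of the secant with a spare coordinate (Lemma \ref{secant}), which replaces Mah\'e's theorem, and the rescaling (Lemma \ref{rescale}), which replaces the localization and extension results.

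Section 1 fixes the notation and records a divisibility property of regulous functions. In Section 2 we prove \eqref{bound}, and then recover the accompanying statements of \cite{BK} on nonnegative functions. For completeness, Section 3 treats the other principal theorem of \cite{BK}, which concerns $k$-regulous functions with $k\geq 1$.

\section{Preliminaries}

All rings are commutative with identity, and the zero ring is allowed. For $v,w\in A^N$ we write $\langle v,w\rangle=\sum v_iw_i$ and $\|v\|^2=\langle v,v\rangle$.

\begin{df}
Let $k\geq 0$ be an integer. A function on $\R^m$ is $k$-regulous if it is of class $\mathcal C^k$ and agrees with a quotient of polynomials on a nonempty Zariski open set. A subset $X\subset\R^m$ is $k$-regulous closed if it is the zero set $\Z(E)$ of a $k$-regulous function $E$. The ring $\RR^k(X)$ consists of the restrictions to $X$ of the $k$-regulous functions on $\R^m$.
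\end{df}

Allowing arbitrary families of equations gives the same closed sets \cite[Th\'eor\`eme 4.3]{FHMM}. The $k$-regulous affine varieties of \cite{BK} are the irreducible ones, but we will not need irreducibility.

The graph of a $k$-regulous function is the closure of the graph of a quotient of polynomials. Hence such functions and their zero sets are semialgebraic. The dimension of a semialgebraic set is the Krull dimension of its ring of polynomial functions, and it does not increase under semialgebraic maps \cite[Definition 2.8.1 and Theorem 2.8.8]{BCR}.

The only result on sums of squares used in the proof of \eqref{bound} is the following. The field need not be formally real.

\begin{thm}[Pfister {\cite{Pfister}, see also \cite[Chapter XI, \S4]{Lam}}]\label{pfister}
In a field of transcendence degree at most $n$ over $\R$, every sum of squares is a sum of $2^n$ squares.
\end{thm}

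Our induction uses a single property of regulous functions.

\begin{df}
Let $e$ be a positive integer. A ring $A$ has property $(D_e)$ if $\|w\|^2$ divides $w_N^e$ for every $N\geq 1$ and every $w\in A^N$.
\end{df}

Property $(D_e)$ passes to quotients of $A$, by lifting $w$, and to localizations of $A$, by clearing the denominators of $w$.

\begin{lemma}\label{division}
The ring $\RR^k(X)$ has property $(D_{k+3})$.
\end{lemma}

\begin{proof}
It suffices to treat $X=\R^m$. Define $\theta:\R^N\to\R$ by $\theta(t)=t_N^{k+3}/\|t\|^2$ and $\theta(0)=0$. This function is smooth off the origin and homogeneous of degree $k+1$, so it is of class $\mathcal C^k$. If $w\in\RR^k(\R^m)^N$ is not identically zero, then $\theta\circ w$ is rational and of class $\mathcal C^k$, and $w_N^{k+3}=(\theta\circ w)\|w\|^2$. The case $w=0$ is trivial.
\end{proof}

\section{Sums of squares of $0$-regulous functions}

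We first bound the number of squares after inverting the function. Only $k=0$ is needed for \eqref{bound}, but the proof is the same for all $k$.

\begin{thm}\label{inverted}
Let $X$ be a $k$-regulous closed set of dimension $n$, and let $f$ be a sum of squares in $\RR^k(X)$. Then $f$ is a sum of $2^n$ squares in $\RR^k(X)[1/f]$.
\end{thm}

The inductive step is contained in the next lemma.

\begin{lemma}\label{secant}
Let $A$ be a ring with property $(D_e)$, and let $f,q\in A$ and $p\in A^N$ satisfy $\|p\|^2=q^2f$. If $f$ is a sum of $N-1$ squares modulo $p_N^e$, then $f$ is a sum of $N$ squares in $A$.
\end{lemma}

\begin{proof}
Choose $a\in A^N$ with $a_N=0$ such that $p_N^e$ divides $\|a\|^2-f$. The vector $w=p-qa$ has last coordinate $p_N$, so by $(D_e)$ there is $\lambda\in A$ with
$$\|a\|^2-f=\lambda\|w\|^2.$$
Put $v=a+\lambda qw$. Using the last equality twice, we get
\begin{align*}
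\|v\|^2-f&=\lambda\|w\|^2+2\lambda q\langle a,w\rangle+\lambda q^2\bigl(\|a\|^2-f\bigr)\\
&=\lambda\bigl(\|w+qa\|^2-q^2f\bigr)=\lambda\bigl(\|p\|^2-q^2f\bigr)=0.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{induction}
Let $B\to A$ be a homomorphism of $\R$-algebras, where $B$ is finitely generated of Krull dimension at most $n$, and $A$ has property $(D_e)$. If a unit $f$ of $B$ is a sum of squares in $B$, then its image is a sum of $2^n$ squares in $A$.
\end{prop}

\begin{proof}
We use induction on $n\geq 0$ and put $N=2^n$. We may replace both rings by their quotients by the nilradicals. Indeed, since $f$ is a unit, a representation modulo nilpotents reads $\|v\|^2=f(1+\varepsilon)$ with $\varepsilon\in A$ nilpotent. It becomes exact when $v$ is multiplied by the finite binomial series $(1+\varepsilon)^{-1/2}$.

The total ring of fractions $Q$ of $B$ is now a finite product of fields of transcendence degree at most $n$. In each of them $f$ is a sum of $N$ squares by Theorem \ref{pfister}. As $f$ is a unit, we can order these squares so that the last one is nonzero. Thus $f=\|u\|^2$ for some $u\in Q^N$ with $u_N$ invertible in $Q$. If $n=0$, then $B=Q$ and we are done.

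For $n\geq 1$, write $u=p/q$, where $p\in B^N$ and $q\in B$ is not a zero divisor. Then $\|p\|^2=q^2f$. Moreover $p_N$ is not a zero divisor in $B$, so $B/p_N^eB$ has dimension at most $n-1$. The inductive hypothesis for $B/p_N^eB\to A/p_N^eA$ shows that $f$ is a sum of $2^{n-1}\leq N-1$ squares in $A/p_N^eA$. Now apply Lemma \ref{secant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inverted}]
Write $f=f_1^2+\dots+f_r^2$. The subalgebra $C=\R[f_1,\dots,f_r]$ of $\RR^k(X)$ is the ring of polynomial functions on the image of the semialgebraic map $(f_1,\dots,f_r):X\to\R^r$. Hence $\dim C\leq n$. By Lemma \ref{division}, we may apply Proposition \ref{induction} to $C[1/f]\to\RR^k(X)[1/f]$.
\end{proof}

We come to the main theorem.

\begin{thm}[{\cite[Theorem 2.6]{BK}}]\label{main}
If $X\subset\R^m$ is a $0$-regulous closed set of dimension $n$, then
$$p_2(\RR^0(X))\leq 2^n.$$
\end{thm}

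\begin{proof}
Combine Theorem \ref{inverted} with the following lemma.
\end{proof}

\begin{lemma}\label{rescale}
If $f\in\RR^0(X)$ is a sum of $N$ squares in $\RR^0(X)[1/f]$, then it is a sum of $N$ squares in $\RR^0(X)$.
\end{lemma}

\begin{proof}
We may assume $f\neq 0$. Let $F\in\RR^0(\R^m)$ restrict to $f$, and put $U=\R^m\setminus\Z(F)$. By assumption there are $G\in\RR^0(\R^m)^N$ and $l\geq 0$ such that the continuous map $v=G/F^l:U\to\R^N$ satisfies $\|v\|^2=F$ on $X\cap U$. Define
$$
h=\frac{2F^2}{F^2+\|v\|^4}\,v\quad\text{on }U,\qquad h=0\quad\text{on }\Z(F).
$$
This map is rational, and it is continuous on $U$. Setting $t=\|v\|/\sqrt{|F|}$, we have on all of $U$
$$\|h\|=\frac{2t}{1+t^4}\sqrt{|F|}\leq 2\sqrt{|F|}.$$
So $h$ is continuous at the points of $\Z(F)$ as well, and $h\in\RR^0(\R^m)^N$. Since $h=v$ on $X\cap U$ and $h=0$ on $\Z(F)$, we have $\|h\|^2=f$ on $X$.
\end{proof}

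\begin{remark}
The argument does not reprove Mah\'e's theorem, which produces regular summands. The ring of regular functions on $\R^2$ has none of the properties $(D_e)$, since $y^e/(x^2+y^2)$ is never regular at the origin. The proof is short because regulous summands are allowed from the start.
\end{remark}

It is also shown in \cite[Theorem 2.1 and Remark 2.7]{BK} that a sign condition on $f$ suffices for a representation by $2^n$ squares. To recover this, we only need to know that such an $f$ is a sum of some number of squares. We use the following Positivstellensatz: if $f\in\RR^k(X)$ is nonnegative, then
\begin{equation}\label{psatz}
\sigma f=f^{2l}+\tau
\end{equation}
for some $l\geq 0$ and some sums of squares $\sigma,\tau\in\RR^k(X)$. Indeed, write $X=\Z(E)$ and $f=F|_X$. The system $E=0$, $F<0$ has no solution in $\R^m$, and hence none in the real spectrum of $\RR^k(\R^m)$, by the Artin--Lang property \cite[Proposition 5.6]{FMQ}. The formal Positivstellensatz \cite[Proposition 4.4.1]{BCR} then gives \eqref{psatz}. These two results are used only for the next corollary.

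\begin{cor}\label{nonneg}
Let $X$ be a $k$-regulous closed set of dimension $n$, and let $f\in\RR^k(X)$ be nonnegative. If $k=0$, or if $f$ has no zeros, then $f$ is a sum of $2^n$ squares in $\RR^k(X)$.
\end{cor}

\begin{proof}
By Lemma \ref{division}, the right-hand side of \eqref{psatz} divides a power of $f$. Hence $\sigma$ is a unit in $\RR^k(X)[1/f]$, and $f=\sigma(f^{2l}+\tau)/\sigma^2$ is a sum of squares in that ring. If $k=0$, apply Lemma \ref{rescale} and then Theorem \ref{main}. If $f$ has no zeros, then $F/(F^2+E^2)$ is $k$-regulous on $\R^m$ and restricts to $1/f$. In this case $\RR^k(X)[1/f]=\RR^k(X)$, and Theorem \ref{inverted} applies.
\end{proof}

\section{Sums of even powers of $k$-regulous functions}

For $k\geq 1$, zeros of $f$ cannot be allowed in Corollary \ref{nonneg}. This follows from the theorem on homogeneous functions in \cite[Section 3]{BK}. Its original proof, by Taylor expansion, is already short. We use the same idea on one line at a time, which avoids estimating the order of the remainder and does not require the summands to be rational.

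\begin{thm}\label{homogeneous}
Let $k,d\geq 1$, and let $f:\R^n\to\R$ satisfy $f(tx)=t^{2kd}f(x)$ for all $t\neq 0$ and $x\in\R^n$. If $f=\sum_{i=1}^l f_i^{2d}$ with $f_i$ of class $\mathcal C^k$, then $f=\sum_{i=1}^l P_i^{2d}$, where $P_i$ is the homogeneous term of degree $k$ in the Taylor polynomial of $f_i$ at the origin.
\end{thm}

\begin{proof}
Fix $x$ and put $g_i(t)=f_i(tx)$. For $t\neq 0$ we have
$$f(x)=\sum_{i=1}^l\bigl(g_i(t)/t^k\bigr)^{2d}.$$
Thus $g_i(t)/t^k$ is bounded. By Taylor's formula, the derivatives of $g_i$ of order less than $k$ vanish at $0$, and $g_i(t)/t^k$ tends to $g_i^{(k)}(0)/k!=P_i(x)$ as $t\to 0$. It remains to pass to the limit in the displayed equality.
\end{proof}

\begin{cor}[{\cite[Section 3]{BK}}]
Let $k,d\geq 1$ and $n\geq 2$.
\begin{enumerate}
\item The nonnegative function $x_1^{2k+2}/(x_1^2+x_2^2)$ belongs to $\RR^k(\R^n)$ and is not a sum of squares in this ring.
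\item A form of degree $2kd$ is a sum of $l$ $2d$-th powers in $\RR^k(\R^n)$ if and only if it is a sum of $l$ $2d$-th powers of forms of degree $k$.
\end{enumerate}
\end{cor}

\begin{proof}
As a function on $\R^2$, the quotient in (1) is smooth off the origin and homogeneous of degree $2k>k$, so its extension by zero is of class $\mathcal C^k$. It is not a polynomial. Both assertions now follow from Theorem \ref{homogeneous}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Artin} E. Artin, \emph{\"Uber die Zerlegung definiter Funktionen in Quadrate}, Abh. Math. Sem. Univ. Hamburg 5 (1927), 100--115.

\bibitem{BK} J. Banecki, T. Kowalczyk, \emph{Sums of even powers of $k$-regulous functions}, Indag. Math. 34 (2023); arXiv:2006.08584.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Ergeb. Math. Grenzgeb. (3) 36, Springer, 1998.

\bibitem{BGK} B. Bychawski, B. G\l owacki, T. Kowalczyk, \emph{Sums of squares on curves and surfaces}, arXiv:2606.22401 (2026).

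\bibitem{Cassels} J. W. S. Cassels, \emph{On the representation of rational functions as sums of squares}, Acta Arith. 9 (1964), 79--82.

\bibitem{FHMM} G. Fichou, J. Huisman, F. Mangolte, J.-P. Monnier, \emph{Fonctions r\'egulues}, J. Reine Angew. Math. 718 (2016), 103--151.

\bibitem{FMQ} G. Fichou, J.-P. Monnier, R. Quarez, \emph{Continuous functions on the plane regular after one blowing-up}, Math. Z. 285 (2017), 287--323.

\bibitem{Kowalczyk} T. Kowalczyk, \emph{Sums of squares of regular functions on rational surfaces}, arXiv:2407.20378 (2024).

\bibitem{Lam} T. Y. Lam, \emph{Introduction to Quadratic Forms over Fields}, Grad. Stud. Math. 67, Amer. Math. Soc., 2005.

\bibitem{Mahe} L. Mah\'e, \emph{Level and Pythagoras number of some geometric rings}, Math. Z. 204 (1990), 615--629.

\bibitem{Pfister} A. Pfister, \emph{Zur Darstellung definiter Funktionen als Summe von Quadraten}, Invent. Math. 4 (1967), 229--237.

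\bibitem{Serre} J.-P. Serre, \emph{A Course in Arithmetic}, Grad. Texts in Math. 7, Springer, 1973.

\end{thebibliography}

\end{document}
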